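# Anomalous Petz map recovery for measured chiral and critical states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infidelity of the rotated Petz map on three adjacent intervals has been proposed as a diagnostic of quantum phases. Numerically, it is linear in the cross-ratio $\eta$ at measurement-induced transitions, and quadratic for critical and chiral states with or without local measurements. We prove that local parity measurements with Born-rule outcomes destroy the quadratic law of a chiral thermal state. In a two-band lattice model measured at rate $p$, the exponent of the averaged infidelity is at most $2-pe^{-\beta_R}$, where $\beta_R$ is the inverse temperature of the thermal branch. For a class of such models, projective measurements at any rate reduce it to at most $1$. We also solve the continuum problem with $\beta_R=0$ and uniform measurement strength $s$. The infidelity is then asymptotic to $\mathcal A(s)\cosh^2(\pi t/2)\,e^{-\pi\gamma t/2}\,\eta^\gamma/\ln(1/\eta)$, where $t$ is the rotation parameter, $\mathcal A$ is explicit, and $\gamma=2-(4/\pi)\arctan s$. The linear and quadratic laws are thus the endpoints of a continuous family.

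## I. Introduction

Recoverability gives an operational handle on multipartite entanglement. If part $C$ of a state $\rho_{ABC}$ is erased, the Petz map [3] and its rotated versions [4] try to rebuild it by acting on $B$ alone. General theorems bound their infidelity by the conditional mutual information (CMI) [4], and recently also for the unrotated map, up to a logarithmic factor [5]. These upper bounds do not determine how the infidelity scales in a given many-body state.

For three adjacent intervals in a conformal ground state, the CMI is linear in the cross-ratio $\eta$. Vardhan, Wei and Zou [2] found numerically that the Petz infidelity is quadratic. Hu and Zou [1] turned this contrast into a diagnostic of phases. Their simulations gave a linear law at measurement-induced phase transitions (MIPTs) and a quadratic law for critical and chiral states. Chirality appeared as an asymmetry in the rotation parameter $t$. They also reported that local measurements leave the quadratic law intact, and took this as a sign that the chiral edge is robust. To our knowledge, the Petz infidelity of these measured states has not been determined analytically.

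In this work we show that the infidelity of a measured chiral state has an exponent $\gamma<2$ that depends on the measurement. Theorem 1 bounds $\gamma$ for lattice ensembles with random outcomes. Theorem 2 gives the exact asymptotics of a solvable ensemble, including the amplitude and the dependence on $t$. Table I summarizes the results.

| State | Parity measurement | Exponent $\gamma$ | |
|---|---|---|---|
| Chiral thermal | projective, rate $p$ | $2$ (numerical fit) | Ref. [1] |
| Two-band chiral thermal | any strength, rate $p$ | $\le 2-pe^{-\beta_R}$ | Thm. 1(i) |
| Same, pure only at the Fermi point | projective, any rate | $\le 1$ | Thm. 1(ii) |
| Lattice state of Ref. [1] | sufficiently weak | $<2$ | Thm. 1(iii) |
| Continuum, $\beta_R=0$ | uniform strength $s$ | $2-\frac4\pi\arctan s$ | Thm. 2 |

*Table I. Petz exponents of measured chiral states at fixed $t$.*

We rely on the Gaussian Petz map of Swingle and Wang [6] and the modular coordinates of Casini and Huerta [7]. Faulkner, Hollands, Swingle and Wang [8] showed that the rotated Petz map of a half-sided modular inclusion acts geometrically. Our anomalous exponent measures how this property fails after measurement.

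Section II relates the Petz exponent to the width of a strip of analyticity. Section III treats the lattice ensembles and Sec. IV the solvable one. Section V states what remains open, and two appendices supply technical estimates.

## II. Petz map

### A. Gaussian states

Let $A,B,C$ be adjacent intervals on a line, with $\eta=L_AL_C/[(L_A+L_B)(L_B+L_C)]$. The recovered state and its fidelity are

$$\tilde\rho=\rho_{BC}^{\frac{1+it}2}\rho_B^{-\frac{1+it}2}\rho_{AB}\,\rho_B^{-\frac{1-it}2}\rho_{BC}^{\frac{1-it}2},\qquad F_t=\big\|\sqrt{\rho_{ABC}}\sqrt{\tilde\rho}\big\|_1 .\tag{1}$$

Throughout, $t$ is a fixed real number and inverses are taken on supports. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

A Gaussian state of Majoranas $\psi_a$ is specified by the Hermitian contraction $\Gamma_{ab}=\frac12\langle[\psi_a,\psi_b]\rangle$. By Ref. [6], $\tilde\rho$ is Gaussian and has the correct blocks $\Gamma_A$ and $\Gamma_{BC}$. The error in the remaining block is

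$$E_t=\Gamma_{BC,A}-f_t(\Gamma_{BC})f_t(\Gamma_B)^{-1}\Gamma_{B,A},\qquad f_t(x)=\sqrt{1-x^2}\,e^{-it\operatorname{artanh}x}.\tag{2}$$

Since $\Gamma_{B,A}\Gamma_{A,B}\le1-\Gamma_B^2$, the operator $f_t(\Gamma_B)^{-1}\Gamma_{B,A}$ is a contraction. We use Eq. (2) to define the recovered state in the continuum as well.

By the normal form of real antisymmetric matrices, some Majorana bilinear of unit norm has expectation values differing by $\|E_t\|$ in the two states. The inequality $\frac14\|\rho-\tilde\rho\|_1^2\le1-F_t^2$ [9] then gives

$$-\ln F_t\ge\tfrac18\|E_t\|^2.\tag{3}$$

### B. Scale-invariant states

The scaling limits we will meet have covariance

$$\Gamma=M+vv^\dagger H\quad\text{on }L^2(\mathbb R)\otimes\mathcal K .\tag{4}$$

Here $H=\operatorname{sgn}(-i\partial_x)$ has kernel $i/[\pi(x-y)]$. The Hermitian operator $M$ and the vector $v\ne0$ belong to an internal Hilbert space $\mathcal K$, and $\|M\pm vv^\dagger\|\le1$. Put $b=\|v\|^2\le1$. The unmeasured chiral fermion has $M=0$ and $b=1$.

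The state is Möbius invariant, so we may take $A=(-a,0)$, $B=(0,1)$ and $C=(1,\infty)$, with $a=\eta/(1-\eta)=e^{-\Lambda}$. Set $|x|=e^u$ on both half-lines and $K=-i\partial_u$. Then $H$ equals $\pm\tanh\pi K$ on $\mathbb R_\pm$, and its block from $\mathbb R_-$ to $\mathbb R_+$ is $i\operatorname{sech}\pi K$ [7]. In particular $\Gamma_{BC}=\Gamma(K)$, where

$$\Gamma(k)=M+vv^\dagger\tanh\pi k.$$

Let $P_A$ project onto $u<-\Lambda$. Let $V_r$ be the isometry of $L^2(\mathbb R,du)$ induced by $e^u\mapsto e^u/(1+re^u)$, and put $V=V_1$. The map $x\mapsto x/(1+x)$ takes $BC$ onto $B$, and its inverse acts on $A$ as $V$. Hence $\Gamma_B=V\Gamma(K)V^\dagger$ and $\Gamma_{B,A}=iV\operatorname{sech}(\pi K)VP_A\,vv^\dagger$, which gives

$$E_t=if_t(\Gamma(K))\big[g(K)-Vg(K)V\big]P_A\,v^\dagger,\qquad g(k)=\operatorname{sech}(\pi k)\,f_t(\Gamma(k))^{-1}v.\tag{5}$$

The inequalities $1\mp\Gamma(k)\ge(1\mp\tanh\pi k)vv^\dagger$ imply $\|g(k)\|\le1$.

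The function $h(\lambda)=\langle v,(\lambda-M)^{-1}v\rangle$ satisfies $|h|<1$ for real $|\lambda|>1$, and it increases with $1/\lambda$. Therefore

$$\tanh\pi w=h(\coth\pi\alpha)\tag{6}$$

defines a real-analytic increasing bijection $w\mapsto\alpha(w)$ from an open interval $\mathcal I\ni0$ onto $\mathbb R$, with $\alpha'(0)=1/b$.

The Fourier transform of $\operatorname{sech}$ gives

$$\frac1{f_t(x)}=\cosh\frac{\pi t}2\int_{\mathbb R}\frac{e^{i\pi t\alpha}\,d\alpha}{\cosh\pi\alpha-x\sinh\pi\alpha}.$$

We also have $(\lambda-\Gamma(k))^{-1}v=(\lambda-M)^{-1}v/[1-h(\lambda)\tanh\pi k]$. Combining the two yields

$$g(k)=\int_{\mathcal I}\frac{Q(w)\,dw}{\cosh\pi(k-w)},\qquad Q(w)=\cosh\frac{\pi t}2\;e^{i\pi t\alpha}\alpha'(w)\frac{\cosh\pi w}{\sinh\pi\alpha}(\coth\pi\alpha-M)^{-1}v.\tag{7}$$

The integral converges absolutely when paired with any vector, because $\|g\|\le1$ also at $t=0$. Thus $g$ is analytic for $|\operatorname{Im}k|<\frac12$.

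### C. Fast recovery requires analyticity

**Lemma 1.** *If $\|E_t\|=O(\eta^{1/2+\delta})$ as $\eta\to0$, with $0<\delta<\frac12$, then $\mathcal I=\mathbb R$ and $\delta\le b/2$.*

*Proof.* Put $W=\sqrt{1-M^2}$ and $\kappa=\frac12+\delta$.

*Step 1: continuation of $g$.* From $1\mp\Gamma(k)\ge(1-|\tanh\pi k|)(1\mp M)$ we get $\|f_t(\Gamma(k))^{-1}W\|\le\sqrt2\cosh\pi k$. Let $\varphi_\ell(u)=e^{-(u-\ell)^2}$ and let $\zeta\in\mathcal K$ be a unit vector. Then $\varphi_\ell\otimes W\zeta$ is the image under $f_t(\Gamma(K))^\dagger$ of a vector of norm $O(1)$. By Eq. (5), uniformly in $\ell,\ell',\zeta$,

$$\big\langle\varphi_\ell\otimes W\zeta,\,[g(K)-Vg(K)V]P_A\varphi_{\ell'}\big\rangle=O(e^{-\kappa\Lambda}).$$

Take $\ell=\sqrt\Lambda$ and $\ell'=-\Lambda-\sqrt\Lambda$. The range of $V$ is supported in $u<0$, so dropping the second term and the projector costs only $O(e^{-\Lambda})$. What remains is $\pi\langle\zeta,G(\Lambda+2\sqrt\Lambda)\rangle$, where $G$ is the inverse Fourier transform of $e^{-k^2/2}Wg(k)$.

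The bounded function $G(x)$ is therefore $O(e^{-\kappa'x})$ as $x\to+\infty$, for every $\kappa'<\kappa$. It follows that $Wg$ is analytic for $-\frac12<\operatorname{Im}k<\kappa$.

*Step 2: continuation of $Q$.* The function $q(w)=\frac12[Wg(w+\frac i2)+Wg(w-\frac i2)]$ is analytic in the strip $0<\operatorname{Im}w<\delta$. By Eq. (7) and the Plemelj formula, it continues across the real axis to $WQ(w)$ on $\mathcal I$ and to $0$ outside $\overline{\mathcal I}$.

Since $\|g(0)\|\le1$, we can write $v=Wv'$. In particular $WQ\ne0$. So $q$ cannot vanish on an interval, and $\mathcal I=\mathbb R$.

*Step 3: continuation of $\alpha$.* For real $w\neq0$, write $Q=\phi\,(\lambda-M)^{-1}v$, with $\lambda=\coth\pi\alpha(w)$ and a nonzero scalar $\phi(w)$. Then

$$\langle v',q\rangle=\phi\tanh\pi w,\qquad(\lambda-M)q=\phi Wv,$$

$$\langle Wv,q\rangle=\phi\big[(1-\lambda^2)\tanh\pi w+b\lambda+\langle v,Mv\rangle\big].$$

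The first identity continues $\phi$ analytically into the strip. The second, paired with $v'$, continues $\lambda$ meromorphically. All three identities then hold in the strip.

Suppose that $\lambda$ is real and $\phi\ne0$ at a point of the strip. Then $\langle q,(\lambda-M)q\rangle$ is real, which forces $(1-\lambda^2)\operatorname{Im}\tanh\pi w=0$ and hence $\lambda=\pm1$. The preimage of $\mathbb R\cup\{\infty\}$ under $\lambda$ is thus countable, so it is empty by the open mapping theorem. Since $\lambda\simeq b/(\pi w)$ near $0$, we have $\operatorname{Im}\lambda<0$ throughout the strip.

Hence $\alpha=\pi^{-1}\operatorname{artanh}(1/\lambda)$ is analytic in the strip, with $0<\operatorname{Im}\alpha<\frac12$, and it is real on the real axis. The maximum principle for bounded harmonic functions gives $\operatorname{Im}\alpha(w)\le\operatorname{Im}w/(2\delta)$. Letting $w\to0$ gives $1/b\le1/(2\delta)$. ∎

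## III. Petz map for measured chiral states

### A. The measurement ensemble

A chiral edge is modeled by a state in which one branch has zero temperature and the other has inverse temperature $\beta_R<\infty$ [1,10]. We place two Majoranas $\psi_j,\chi_j$ on each site $j\in\mathbb Z$. The unmeasured covariance $Z$ is translation invariant, with a piecewise continuous $2\times2$ symbol satisfying $Z(0^\pm)=\pm\operatorname{diag}(1,0)$. Put $\tau=\tanh(\beta_R/2)$. We consider two regularizations.

* **Two-band state.** Here $Z(q)=\operatorname{diag}(\nu(q),\mu(q))$, with $\nu$ and $\mu$ odd and $|\mu|\le\tau$. An example is $\nu=\operatorname{sgn}(q)\cos(q/2)$ and $\mu=-\tanh(\frac12\beta_R\sin q)$.
* **The state of Ref. [1].** It splits the Brillouin zone of a single Majorana chain. After pairing neighboring Majoranas and rotating each pair, $Z(q)$ has one eigenvalue $\operatorname{sgn}q$ and one of modulus at most $\tau$. The eigenvector of the latter has weight $\cos^2(q/4)\ge\frac12$ on $\chi$.

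We measure each parity $i\psi_j\chi_j$ with Kraus operators $[(1+im_js_j\psi_j\chi_j)/2]^{1/2}$. The outcomes $m_j=\pm1$ follow the Born rule. The strengths $s_j\in[0,1]$ are i.i.d., and the rate $p=\overline{s_j^2}$ lies in $(0,1)$. The protocol of Ref. [1] is the case $s_j\in\{0,1\}$.

Put $\mathsf s_j=m_js_j$, $\Sigma=\operatorname{diag}(\mathsf s_j)\otimes\sigma^y$ and $\mathsf c=\sqrt{1-\Sigma^2}$. The post-measurement covariance is [6]

$$\Gamma=\Sigma+\mathsf c\,(1+Z\Sigma)^{-1}Z\,\mathsf c .\tag{8}$$

The Neumann series of the inverse converges uniformly in the cases below. For the two-band state this is because $\|(Z\Sigma)^2\|\le\tau$. For the other state we will assume $\|\Sigma\|<1$.

Choose bounded intervals with cross-ratio $\eta$, dilate them by $N$, and define

$$\mathcal L_t(\eta)=\liminf_{N\to\infty}\overline{-\ln F_t},\qquad\gamma_t=\sup\{\gamma:\mathcal L_t(\eta)=O(\eta^\gamma)\text{ as }\eta\to0\}.$$

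The quadratic law would mean $\gamma_t=2$.

### B. Breakdown of the quadratic law

**Theorem 1.** *For every real $t$:*

*(i) The two-band state has $\gamma_t\le2-pe^{-\beta_R}$.*

*(ii) If, in addition, $s_j=1$ with positive probability and $1-\nu(q)^2\ge\epsilon\sin^2(q/2)$ for some $\epsilon>0$, then $\gamma_t\le1$.*

*(iii) The state of Ref. [1] has $\gamma_t<2$ whenever $s_j\le s_*<[1+\sqrt2\cosh(\beta_R/2)]^{-1}$.*

*Proof.* *Step 1: the scaling limit.* Let $\Omega$ be the probability space of the sequence $(\mathsf s_j)$. Let $T$ be its shift, and $e^{iP}$ the unitary that $T$ induces on $L^2(\Omega)$. Given the strengths, the moments of the outcomes are $\langle\prod_j is_j\psi_j\chi_j\rangle$. By Wick's theorem and the decay of $Z$, they factorize over distant sets of sites. So $T$ is mixing, and the only eigenvectors of $P$ are constants.

Regard all random matrices as operators on $\ell^2(\mathbb Z)\otimes\mathcal K$, with $\mathcal K=L^2(\Omega)\otimes\mathbb C^2$. As in stochastic homogenization [11], substitute $\Psi(j,\omega)=\Psi'(j,T^j\omega)$. Then $\Sigma$ becomes the operator $\mathsf s_0\sigma^y$ on $\mathcal K$, and $Z$ becomes the multiplier $Z(q+P)$.

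Identify $\ell^2(\mathbb Z)$ with the functions in $L^2(\mathbb R)$ of bandwidth $\pi N$, sampled at spacing $1/N$. This replaces $q$ by $q/N$. As $N\to\infty$, the projectors onto the intervals converge strongly to their continuum counterparts. By dominated convergence,

$$Z\to Z_0+ee^\dagger H\quad\text{strongly}.$$

Here $e=(1,0)$ is constant on $\Omega$, and $Z_0=Z(P)$ with the convention $Z(0)=0$. Note that $Z_0e=0$.

Put $\mathsf u=(1+Z_0\Sigma)^{-1}e$ and $Z_\pm=Z_0\pm ee^\dagger$. The operator $\Sigma(1+Z_0\Sigma)^{-1}$ is Hermitian and purely imaginary, and $e$ is real. Thus $\langle e,\Sigma\mathsf u\rangle=0$, and $(1+Z_\pm\Sigma)\mathsf u=e$. The resolvent identity then gives

$$(1+Z_\pm\Sigma)^{-1}Z_\pm=(1+Z_0\Sigma)^{-1}Z_0\pm\mathsf u\mathsf u^\dagger.$$

So the covariance (8) converges strongly to a state of the form (4), with $v=\mathsf c\mathsf u$.

Averaging over outcomes multiplies $\psi_j$ by $\sqrt{1-s_j^2}$. The averaged $\psi\psi$ block of $\Gamma$ is therefore $\bar c^2$ times that of $Z$, where $\bar c=\overline{(1-s_j^2)^{1/2}}>0$. In the limit this says $|\langle v,e\rangle|=\bar c$, so $v\neq0$.

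*Step 2: the recovery error.* Continuous functions of $\Gamma_B$ and $\Gamma_{BC}$ converge strongly. Any weak limit $Y$ of the contractions $f_t(\Gamma_B)^{-1}\Gamma_{B,A}$ solves $f_t(\Gamma_B)Y=\Gamma_{B,A}$. This fixes $Y$ up to eigenvectors of $\Gamma_B$ with eigenvalue $\pm1$. Those are also eigenvectors of $\Gamma_{BC}$, so $f_t(\Gamma_{BC})$ annihilates them.

The lattice error thus converges weakly to the continuum error (5). Apply it to nonrandom vectors $\varphi\otimes e$ and use Eq. (3) on each trajectory. This gives

$$\mathcal L_t(\eta)\ge\tfrac18\bar c^{\,2}\|E_t\|^2,$$

with $E_t$ the continuum error. By Lemma 1, $\gamma_t\le1+b$ if $b<1$, and $\gamma_t\le1$ if $\mathcal I\ne\mathbb R$.

*Step 3: parts (i) and (iii).* We have $\mathsf u=e-Z_0\Sigma\mathsf u$, and $e$ is orthogonal to the range of $Z_0$. Hence $\|\mathsf u\|^2=1+\|Z_0\Sigma\mathsf u\|^2$. Since $b=\|\mathsf u\|^2-\|\Sigma\mathsf u\|^2$,

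$$1-b=\big\|(1-Z_0^2)^{1/2}\Sigma\mathsf u\big\|^2.\tag{9}$$

For the two-band state, write $\nu,\mu,\mathsf s$ for $\nu(P),\mu(P),\mathsf s_0$. The $\chi$ component of Eq. (9) gives $1-b\ge(1-\tau^2)\|\mathsf s\mathsf u_\psi\|^2$. Eliminating $\mathsf u_\chi$ gives $\mathsf u_\psi=1+\nu\mathsf s\mu\mathsf s\,\mathsf u_\psi$. Multiplying by $\mathsf s$, we get $\sqrt p\le(1+\tau)\|\mathsf s\mathsf u_\psi\|$. Therefore

$$1-b\ge p\,\frac{1-\tau}{1+\tau}=pe^{-\beta_R},$$

which proves (i).

For the state of Ref. [1], the vector $\Sigma e$ has norm $\sqrt p$ and only a $\chi$ component. Thus $\|(1-Z_0^2)^{1/2}\Sigma e\|^2\ge p(1-\tau^2)/2$. The Neumann series gives $\|\Sigma\mathsf u-\Sigma e\|\le\sqrt p\,s_*/(1-s_*)$. Under the stated condition on $s_*$, Eq. (9) is therefore positive. This proves (iii).

*Step 4: part (ii).* Let $\Gamma_+=M+vv^\dagger$. For $x\in\mathcal K$, put $y=(1+\Sigma Z_+)^{-1}\mathsf cx$. Then $\langle v,x\rangle=\langle e,y\rangle=\overline{y_\psi}$, the mean of $y_\psi$. Moreover,

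$$\Gamma_+x=\Sigma x+\mathsf cZ_+y,\qquad y=\mathsf cx-\Sigma Z_+y.$$

This transformation from $(x,Z_+y)$ to $(\Gamma_+x,y)$ is unitary. With $\nabla=e^{iP}-1$, it follows that

$$\langle x,(1-\Gamma_+^2)x\rangle=\langle y,(1-Z_+^2)y\rangle\ge\tfrac\epsilon4\|\nabla y_\psi\|^2+(1-\tau^2)\|y_\chi\|^2.$$

On the event $s_0=1$ we have $\mathsf c=0$, so $|y_\psi|=|\mu y_\chi|$ there. Let $n\ge0$ be the first site with $s_n=1$, and telescope:

$$y_\psi(\omega)=y_\psi(T^n\omega)-\sum_{0\le j<n}(\nabla y_\psi)(T^j\omega).$$

Since $n$ has a geometric distribution, the Cauchy–Schwarz inequality and stationarity give $|\overline{y_\psi}|\lesssim\|y_\chi\|+\|\nabla y_\psi\|$.

Hence $2(1-\Gamma_+)\ge1-\Gamma_+^2\ge2\epsilon'vv^\dagger$ for some $\epsilon'>0$. This implies $h(\lambda)\le1/(1+\epsilon')$ for $\lambda>1$, so $\mathcal I\neq\mathbb R$. ∎

Equation (9) has a simple interpretation. It is the weight that the measurement transfers from the chiral mode into modes that are not pure, and any such transfer lowers the exponent. In case (ii), the exponent is no larger than the one reported for MIPTs.

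## IV. Petz map for an exactly solvable ensemble

### A. The model and its CMI

Take the two-band state with $\beta_R=0$ and $s_j=s\in(0,1)$, and put $c=\sqrt{1-s^2}$. The substitution $\chi_j\to m_j\chi_j$ removes the outcomes from Eq. (8). All trajectories therefore have the same fidelity and the same CMI. After rephasing the second component, the lattice symbol is

$$\begin{pmatrix}c^2\nu(q)&s\\s&0\end{pmatrix}.$$

Its scaling limit is Eq. (4) with $\mathcal K=\mathbb C^2$, $M=s\sigma^x$ and $v=(c,0)$.

The measurement changes the CMI only by a bounded factor. The binary entropy of $(1+x)/2$ equals $\frac12\int_1^\infty\ln\frac{\lambda^2-x^2}{\lambda^2-1}\,d\lambda$. On the lattice this gives

$$I=\frac12\int_1^\infty D(\lambda)\,d\lambda,\qquad D(\lambda)=\ln\frac{\det(\lambda-\Gamma_{AB})\det(\lambda-\Gamma_{BC})}{\det(\lambda-\Gamma_B)\det(\lambda-\Gamma_{ABC})},$$

and $D\ge0$ by the Hadamard–Fischer inequality.

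A Schur complement shows that $D(\lambda)=D_0\big((\lambda-s^2/\lambda)/c^2\big)$, where the subscript $0$ refers to the unmeasured chain. The argument of $D_0$ equals $1$ at $\lambda=1$, and its derivative lies between $1/c^2$ and $(1+s^2)/c^2$. For all interval lengths, therefore,

$$\frac{1-s^2}{1+s^2}\,I_0\le I\le(1-s^2)\,I_0.\tag{10}$$

In the scaling limit, $I_0=-\frac1{12}\ln(1-\eta)$ per Majorana Fermi point [12]. So the CMI remains of order $\eta$.

### B. The infidelity

In the continuum, $F_t$ denotes Uhlmann's fidelity for states of the fermion algebra [13]. Define

$$\kappa=1-\frac2\pi\arctan s,\qquad\gamma=2\kappa,$$

$$\phi_1(u)=e^{-\kappa u}\big[1-(1-e^u)_+^{\kappa-1/2}\big],\qquad\phi_2(u)=e^{u/2}(1-e^u)_+^{\kappa-1/2}.$$

Both functions lie in $L^2(\mathbb R)$, since $\frac12<\kappa<1$. Their Fourier transforms are Euler beta functions, $\hat\phi_1=-\mathrm B(-\kappa-ik,\kappa+\frac12)$ and $\hat\phi_2=\mathrm B(\frac12-ik,\kappa+\frac12)$.

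**Theorem 2.** *In the continuum, as $\eta\to0$,*

$$-\ln F_t=\big[\mathcal A(s)+o(1)\big]\cosh^2\frac{\pi t}2\;e^{-\pi\gamma t/2}\,\frac{\eta^\gamma}{\ln(1/\eta)},\tag{11}$$

*where*

$$\mathcal A(s)=\frac{\sin\pi\kappa}{16\pi^2}\sum_{n\ge0}\int\frac{dk}{2\pi}|\hat\phi_1|^2\operatorname{tr}\big[\Gamma(k)^n(1-\Gamma(k)^2)\big]\int\frac{dk'}{2\pi}|\hat\phi_2|^2\langle v,\Gamma(k')^nv\rangle\tag{12}$$

*is finite and positive. The continuum infidelity is a lower bound on the lattice quantity $\mathcal L_t$. In contrast, the continuum channel that stretches $B$ onto $BC$ by $x\mapsto x/(1-x)$ has infidelity $O(\eta^2)$.*

*Proof.* Error terms for operators are in Hilbert–Schmidt norm.

*Step 1: the branch point.* Here $h(\lambda)=c^2\lambda/(\lambda^2-s^2)$. With $\varrho=(1+s^2)/(1-s^2)$, Eqs. (6) and (7) become

$$2\pi\alpha=\pi w+\operatorname{arsinh}(\varrho\sinh\pi w),$$

$$Q=\cosh\frac{\pi t}2\,e^{i\pi t\alpha}\alpha'\,\frac{\sinh\pi w}c\begin{pmatrix}1/\sinh\pi\alpha\\ s/\cosh\pi\alpha\end{pmatrix}.\tag{13}$$

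In the strip $|\operatorname{Im}w|<\frac12$, the only singularities are branch points at $w=\pm i\delta$, where $\sin\pi\delta=1/\varrho$. This gives $\delta=\kappa-\frac12$.

At $w=i\delta$ we have $\alpha=i\kappa/2$, and nearby $\alpha'\simeq[\cot(\pi\delta)/8\pi]^{1/2}(\delta+iw)^{-1/2}$. Therefore

$$Q(w)\simeq\Phi\sqrt{\frac{\sin\pi\kappa}{4\pi}}\frac{\zeta}{\sqrt{\delta+iw}},\qquad\Phi=\cosh\frac{\pi t}2\,e^{-\pi\kappa t/2},\qquad\zeta=\frac1{\sqrt2}\binom1i.\tag{14}$$

*Step 2: separating the geometric part.* Write $g(K)=n(K)\mathcal D$, where $\mathcal D=e^{i\pi tK}$ is a shift in $u$. Composition of Möbius maps gives $V\mathcal DV=\mathcal DV_r$, with $r=1+e^{-\pi t}$. Hence

$$Vg(K)V=g(K)V_r-R\,\mathcal DV_r,\qquad R=n(K)-Vn(K)V^\dagger.$$

Without measurement $n$ is constant, the last term vanishes, and the Petz map is geometric, as in Ref. [8]. For $s>0$, Appendix A shows that

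$$R\,\mathcal DV_rP_A=\varepsilon\,|\phi_1\zeta\rangle\langle\phi_\Lambda|+o(\varepsilon),\qquad\varepsilon=\frac{\Phi\sqrt{\sin\pi\kappa}}\pi\frac{e^{-\kappa\Lambda}}{\sqrt\Lambda},\tag{15}$$

where $\phi_\Lambda(u)=e^{\kappa(u+\Lambda)}$ for $u<-\Lambda$ and vanishes otherwise.

*Step 3: purification.* Two copies of the Majorana system form a complex fermion system with the same covariance and with fidelity $F_t^2$. We work with this doubled system.

Purify it by $\hat\Gamma=H\oplus\sigma^x$ on $L^2(\mathbb R)\otimes\mathbb C^3$. Here $H$ acts on the component $e_1$ and $\sigma^x$ on the components $e_2,e_3$. The observed modes are $ce_1+se_3$ and $e_2$.

Let $\mathcal S$ be the space of observed modes on $\mathbb R_+$, and put

$$\mathcal N=L^2(\mathbb R_+)(-se_1+ce_3)\oplus L^2(\mathbb R_-)e_1.$$

The space $\mathcal S\oplus\mathcal N$ is invariant under $\hat\Gamma$. For each $k$, the blocks of $\hat\Gamma$ on it are $2\times2$ matrices, and $1-\Gamma(k)^2$ is invertible. From $\hat\Gamma^2=1$ we therefore get

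$$\hat\Gamma_{\mathcal{SN}}=f_t(\Gamma(K))J,\qquad J\hat\Gamma_{\mathcal{NN}}J^\dagger=-\Gamma(K),$$

with $J$ unitary. On $L^2(\mathbb R_-)e_1$, $J$ equals $ig(K)$. In particular $g^\dagger g=1$ and $g^\dagger\Gamma(k)g=\tanh\pi k$.

It follows that $\iota=iJ^\dagger Vg(K)VP_A$ is an isometry from $L^2(A)e_1$ into $\mathcal N$. Since $V^\dagger\Gamma(K)V=\Gamma(K)$, it satisfies $\iota^\dagger\hat\Gamma\iota=H_A$. Let $U$ be any unitary on $\mathcal N$ with $UP_A=\iota$, extended by the identity. Comparison with Eq. (5) shows that $U^\dagger\hat\Gamma U$ purifies the recovered state.

By Step 2, $\iota=\iota_0+\varepsilon|\xi\rangle\langle\phi_\Lambda|+o(\varepsilon)$, where $\iota_0=V_rP_A$ and $\xi=-iJ^\dagger\phi_1\zeta$. We construct $U=U_1U_0$ in two stages.

First, let $U_0$ act on the component $e_1$ by a diffeomorphism $\varphi$ of the line. We take $\varphi(x)=x/(1-rx)$ on $A$ and $\varphi(x)=x$ outside $[-2a,0]$. We can choose $\varphi'$ to have a Lipschitz constant that is bounded uniformly in $a$. Then $U_0P_A=\iota_0$, and the kernel of $U_0^\dagger HU_0-H$ is

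$$\frac i\pi\left[\frac{\sqrt{\varphi'(x)\varphi'(y)}}{\varphi(x)-\varphi(y)}-\frac1{x-y}\right]=O\big(\min(1,a/|x-y|)\big).$$

It vanishes unless $x$ or $y$ lies in $[-2a,0]$. So $\|U_0^\dagger\hat\Gamma U_0-\hat\Gamma\|_2=O(a)=o(\varepsilon)$.

Second, let $U_1$ be the unitary polar part of $\iota\iota_0^\dagger+(1-\iota\iota^\dagger)(1-\iota_0\iota_0^\dagger)$. Then $U_1\iota_0=\iota$. With $\iota_1=\iota-\iota_0$, expansion gives

$$U_1=1+\iota_1\iota_0^\dagger-\iota_0\iota_1^\dagger(1-\iota_0\iota_0^\dagger)+O(\varepsilon^2).$$

As $a\to0$, the vectors $\iota_0^\dagger\xi$, $U_0\xi-\xi$ and $U_0\phi_\Lambda-\phi_\Lambda$ all tend to zero. Therefore

$$U^\dagger\hat\Gamma U=\hat\Gamma+\varepsilon\big[\hat\Gamma,\,|\xi\rangle\langle\phi_\Lambda|-|\phi_\Lambda\rangle\langle\xi|\big]+o(\varepsilon).\tag{16}$$

*Step 4: the fidelity.* Translate the line by $a$, so that $ABC$ becomes $\mathbb R_+$ and its observed modes become $\mathcal S$. The translation commutes with $\hat\Gamma$ and changes $\xi$ by $o(1)$. It turns $\phi_\Lambda$ into $\phi_2(u+\Lambda)e_1$.

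The $\mathcal S$ block of the commutator in Eq. (16) is then

$$d=|\xi_1\rangle\langle\xi_2|+|\xi_2\rangle\langle\xi_1|,\qquad\xi_1=-if_t(\Gamma(K))\phi_1\zeta,\qquad\xi_2=\phi_2(u+\Lambda)v.$$

Write $\Gamma=\Gamma(K)$. Lemma 2 in Appendix B gives

$$-2\ln F_t=\frac{\varepsilon^2}4\sum_{n\ge0}\Big[\langle\xi_1,\Gamma^n\xi_1\rangle\langle\xi_2,\Gamma^n\xi_2\rangle+\operatorname{Re}\langle\xi_1,\Gamma^n\xi_2\rangle^2\Big]+o(\varepsilon^2).$$

The series is dominated uniformly in $\Lambda$, because $|f_t(x)|^2=1-x^2$ implies $\sum_n\langle\xi_1,|\Gamma|^n\xi_1\rangle\le2\|\phi_1\|^2$. The cross terms vanish as $\Lambda\to\infty$, since $\xi_2\to0$ weakly.

For a real symmetric matrix $X$, we have $\langle\zeta,X\zeta\rangle=\frac12\operatorname{tr}X$. Substituting $\varepsilon$ now gives Eqs. (11) and (12). The odd terms of Eq. (12) vanish under $k\to-k$, and the even terms are positive.

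*Step 5: the remaining claims.* By Eq. (B1) below, the fidelity is an infimum of expectation values. It is therefore upper semicontinuous under the convergence of covariances proved in Sec. III, which gives the lattice bound.

The stretching channel produces the block $V^\dagger\Gamma_{B,A}$. Its output is purified by $U=U_0$ with $r=1$. Equation (B2) then bounds its infidelity by $O(a^2)$. ∎

### C. Consequences

Equation (11) and the CMI bound (10) show that the infidelity is of order $I^\gamma/\ln(1/I)$. The exponent takes every value in $(1,2)$ as the measurement strength varies.

The asymmetry in $t$ found in Ref. [1] survives the measurement, and it now has an exact form. The amplitude in Eq. (11) is smallest at the rotation $t_*$ given by

$$\tanh\frac{\pi t_*}2=\frac\gamma2.$$

The best fixed rotation thus determines the exponent, and it moves to infinity as $s\to0$.

The theorem also covers the non-chiral critical Ising chain, $\nu=\operatorname{sgn}\sin q$, with its Majoranas measured against infinite-temperature partners. Its continuum limit has two independent chiralities, related by $t\to-t$. Their infidelities add, so

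$$-\ln F_t\simeq2\mathcal A(s)\cosh^2\frac{\pi t}2\,\cosh\frac{\pi\gamma t}2\,\frac{\eta^\gamma}{\ln(1/\eta)}.$$

This is symmetric in $t$ and smallest at $t=0$, with the same anomalous exponent.

## V. Conclusion

We have shown that the Petz exponent of a chiral thermal state is not protected against local measurements. It drops below $2$ at arbitrarily small measurement rates. In the solvable ensemble it varies continuously between the values attributed to conformal states and to MIPTs. There the asymmetry in $t$ still detects chirality, and a geometric channel still achieves $O(\eta^2)$, so the Petz map is suboptimal by a power of $\eta$.

Our results have the following limits.

* They hold at fixed $t$, with the scaling limit taken before $\eta\to0$. They do not cover rotations that grow as $\eta\to0$, and they do not locate the crossover from an apparently quadratic regime at finite size.
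* Theorem 1 bounds the exponent from above. It covers projective measurements in the two-band regularization, but only weak measurements in the regularization of Ref. [1].
* Equation (11) is an equality in the continuum. On the lattice we have proved only the lower bound.
* Mixedness is essential to our argument. We make no claim about pure post-measurement states, including the MIPT steady states and measured ground states of Ref. [1].

Determining the exact exponent for random measurement locations, and extending the analysis to interacting edges, are natural next problems.

## Appendix A: The commutator estimate

We prove Eq. (15). In this appendix $\check f(x)=\int\frac{dk}{2\pi}e^{ikx}f(k)$. Equation (7) gives $\check g(x)=\check Q(x)\operatorname{sech}(x/2)$, and by definition $\check n(x)=\check g(x-\pi t)$.

By Eq. (13),

$$e^{-i\pi tw}Q(w)=Q_0+Q_1\tanh\pi w+Q_2(w),$$

where $Q_0$ and $Q_1$ are constant vectors. The remainder $Q_2$ is analytic in the strip $|\operatorname{Im}w|<\frac12$, cut along the imaginary axis beyond $\pm i\delta$. It decays like $e^{-2\pi|\operatorname{Re}w|}$ on closed substrips. Near $x=0$, therefore, $\check n$ is the sum of a delta function, a principal-value pole and a smooth function.

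For large $|x|$, we wrap the contour around the cut and apply Watson's lemma with Eq. (14). This gives

$$|\check n(x)|+|\check n'(x)|\lesssim|x|^{-1/2}e^{-\kappa|x|}\quad(|x|\ge1),$$

$$\check n(x)\simeq e^{\pi\kappa t}\,\frac{\Phi\sqrt{\sin\pi\kappa}}\pi\,\frac{e^{-\kappa x}}{\sqrt x}\,\zeta\quad(x\to+\infty).$$

The isometry $\mathcal DV_rP_A$ has range $L^2(y<-\Lambda')$, where $\Lambda'=\Lambda+\pi t+O(a)$. Put $\theta(u)=u-\ln(1-e^u)$. For $y<-\Lambda'$, the kernel of $R$ is

$$R(u,y)=\check n(u-y)-\mathbf 1_{u<0}\sqrt{\theta'(u)\theta'(y)}\;\check n\big(\theta(u)-\theta(y)\big).$$

The delta functions cancel exactly, and the poles cancel up to $O(e^y)$. For $u<-1$, the derivatives of $\theta(u)-u$ are $O(e^u)$. For $-1<u<0$, we use $\sqrt{\theta'(u)}\,e^{-\kappa\theta(u)}\le e^{-\kappa u}$. Together these give

$$|R(u,y)|\lesssim\begin{cases}e^{\max(u,y)-\kappa|u-y|},&u\le y/2,\\[2pt]|y|^{-1/2}e^{\kappa y}\min\big(e^{(1-\kappa)u},e^{-\kappa u}\big),&u>y/2.\end{cases}$$

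The first region contributes $O(e^{-(1+\kappa)\Lambda})=o(\varepsilon^2)$ to the squared Hilbert–Schmidt norm. In the second region, for fixed $u$ and $y\to-\infty$,

$$|y|^{1/2}e^{-\kappa y}R(u,y)\to e^{\pi\kappa t}\,\frac{\Phi\sqrt{\sin\pi\kappa}}\pi\,\phi_1(u)\,\zeta.$$

Dominated convergence in the variables $u$ and $y+\Lambda'$ upgrades this to convergence in Hilbert–Schmidt norm.

Finally, $(\mathcal DV_r)^\dagger$ maps the function $e^{\kappa y}$ to $e^{-\pi\kappa t}e^{\kappa y}[1+O(a)]$ on $A$. This proves Eq. (15).

## Appendix B: Gaussian fidelity at second order

We use two facts about states on a $C^*$-algebra [13]. The fidelity is at least the overlap of any two purifications. It also equals

$$F=\inf_O\tfrac12\big(\langle e^O\rangle_1+\langle e^{-O}\rangle_2\big),\tag{B1}$$

where $O$ ranges over bounded Hermitian elements.

Two pure gauge-invariant Gaussian states with $\|\hat\Gamma_1-\hat\Gamma_2\|_2<2$ are vectors in a common Fock space [14]. Their overlap is the product of the cosines of the principal angles,

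$$\det\big[1-\tfrac14(\hat\Gamma_1-\hat\Gamma_2)^2\big]^{1/4}.\tag{B2}$$

The quadratic form below is the Gaussian Bures metric of Ref. [15]. What we need is control of the remainder when nearly pure modes are present.

**Lemma 2.** *Let $\hat\Gamma=\left(\begin{smallmatrix}\Gamma&S\\S&-\Gamma\end{smallmatrix}\right)$ on $\mathcal S\oplus\mathcal N$, with $S=\sqrt{1-\Gamma^2}$ injective. Let $\hat\Gamma_\varepsilon=\hat\Gamma+\varepsilon\Delta+o(\varepsilon)$ in Hilbert–Schmidt norm, and suppose $\hat\Gamma_\varepsilon$ is also pure. Assume that*

$$\Delta=\big[\hat\Gamma,|\xi\rangle\langle\xi'|-|\xi'\rangle\langle\xi|\big],$$

*where $\xi$ is fixed and $\xi'$ is bounded but may depend on $\varepsilon$. Let $d$ be the $\mathcal S$ block of $\Delta$, and put $\mathcal T(Y)=\Gamma Y\Gamma$. Then the two complex-fermion states on $\mathcal S$ satisfy*

$$-\ln F=\frac{\varepsilon^2}8\mathcal Q(d)+o(\varepsilon^2),\qquad\mathcal Q(d)=\operatorname{tr}\big[d\,(1-\mathcal T)^{-1}d\big].$$

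The purification in Sec. IV takes this form after a unitary change of basis on $\mathcal N$.

*Proof.* Call a Hermitian operator *tangent* if it anticommutes with $\hat\Gamma$. For Hermitian $\Theta$ on $\mathcal S$, put $\hat\Theta=\Theta\oplus0$ and $\Delta_\Theta=\hat\Theta-\hat\Gamma\hat\Theta\hat\Gamma$. This operator is tangent, has $\mathcal S$ block $(1-\mathcal T)\Theta$, and satisfies $\|\Delta_\Theta\|_2^2=2\operatorname{tr}[\Theta(1-\mathcal T)\Theta]$.

For any tangent $\Delta$ with block $d$, we have $\operatorname{tr}(\Delta_\Theta\Delta)=2\operatorname{tr}(\Theta d)$. The Cauchy–Schwarz inequality then gives $2\mathcal Q(d)\le\|\Delta\|_2^2$.

*Truncation.* Let $\Pi$ be the spectral projector of $|\Gamma|\oplus|\Gamma|$ onto $(1-\rho,1]$. It commutes with $\hat\Gamma$. Since $\xi$ is fixed, $\|\Pi\Delta\Pi\|_2\lesssim\|\Pi\xi\|\to0$ as $\rho\to0$, uniformly in $\varepsilon$.

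Let $d_\rho$ be the $\mathcal S$ block of $\Delta_\rho=\Delta-\Pi\Delta\Pi$. Then $0\le\mathcal Q(d)-\mathcal Q(d_\rho)\le\frac12\|\Pi\Delta\Pi\|_2^2$. The operator $\Theta=\sum_n\Gamma^nd_\rho\Gamma^n$ solves $(1-\mathcal T)\Theta=d_\rho$ and has trace norm $O(1/\rho)$. We take $\varepsilon\to0$ at fixed $\rho$.

*Lower bound.* Let $O$ be the second quantization of $\pm\Theta$, minus its mean in the unperturbed state. It is bounded, because $\Theta$ is trace class. By Wick's theorem, its second moment is $\frac14\mathcal Q(d_\rho)+o(1)$ in both states. For one choice of sign, its perturbed mean is $\frac\varepsilon2\mathcal Q(d_\rho)+o(\varepsilon)$. Inserting $\varepsilon O$ into Eq. (B1) gives

$$F\le1-\frac{\varepsilon^2}8\mathcal Q(d_\rho)+o(\varepsilon^2).$$

*Upper bound.* The tangent operator $\Delta_\rho-\Delta_\Theta$ has the form $\left(\begin{smallmatrix}0&Y\\Y^\dagger&Y'\end{smallmatrix}\right)$. Tangency implies $YS+SY^\dagger=0$ and $SY'=-[\Gamma,Y]$.

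Solve $S^2X+XS^2=SY-Y^\dagger S$ for $X$. On the truncated subspace, the map $X\mapsto S^2X+XS^2$ is bounded below by $\rho$. The solution is therefore anti-Hermitian with $\|X\|_2=O(1/\rho)$, and it satisfies $SX=Y$. Since $S$ is injective, $Y'=-[\Gamma,X]$. Thus

$$\Delta_\rho-\Delta_\Theta=[\hat\Gamma,0\oplus X].$$

Conjugating $\hat\Gamma_\varepsilon$ by $e^{\varepsilon(0\oplus X)}$ leaves the state on $\mathcal S$ unchanged. It produces a pure state whose squared Hilbert–Schmidt distance from $\hat\Gamma$ is

$$\varepsilon^2\big[2\mathcal Q(d_\rho)+\|\Pi\Delta\Pi\|_2^2\big]+o(\varepsilon^2).$$

By Eq. (B2), $-\ln F$ is at most $\frac1{16}$ of this quantity, up to $o(\varepsilon^2)$. Letting $\rho\to0$ in both bounds completes the proof. ∎
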